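\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[The Poincar\'e Inequality]{The Poincar\'e Inequality: The Supercritical Contact Process in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the upper invariant measure of the contact process on $\Z$ satisfies a Poincar\'e inequality for every infection rate above the critical value. In fact, the variance is bounded by the part of the Dirichlet form that comes from deaths alone. It follows that the semigroup contracts all square integrable functions of mean zero at a fixed exponential rate, starting from time zero. It also follows that the waiting time for any event has an exponential tail, with rate at least a fixed multiple of the probability of the event. We next observe that the logarithmic Sobolev inequality and hypercontractivity fail in every dimension. The Poincar\'e inequality in higher dimensions is left open.
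\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e inequality is one of the main tools for measuring how fast an infinite particle system approaches equilibrium. One reason is that it applies to all square integrable functions at once, including those that live on very rare configurations. Another is that it is the standing hypothesis of several perturbation theories, such as that of Avena, Blondel and Faggionato (2018) for random walks in dynamic random environments.

The inequality is known for many reversible systems with explicit invariant measures. Examples are high temperature stochastic Ising models (Lu and Yau (1993)), certain nearest particle systems (Liggett (1989)) and kinetically constrained models (Cancrini, Martinelli, Roberto and Toninelli (2008)). Chazottes, Redig and V\"ollering (2011) obtain it for weakly dependent Markov random fields by coupling conditional distributions. The supercritical contact process lies outside all of these settings. It is not reversible, and there is no formula for its invariant measure. The probability of a 1 at the origin given a long string of 0's on both sides tends to zero (Liggett and Steif (2006), Proposition 2.1). Moreover, convergence to equilibrium is not uniform in the initial state, since a large empty region takes a long time to fill.

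The problem of $L^2$ convergence for this process was taken up by V\"ollering (2013). His preprint announces a spectral gap on $\Z^d$, in the sense that the spectrum of the generator avoids a strip, and identifies this with exponential decay of variances. We know of no published version of that preprint, and we do not use it. When the generator is not self-adjoint, a gap of this kind does not imply the Poincar\'e inequality, which asserts a gap for the symmetric part of the generator. Later work on random walks in this environment uses estimates for monotone observables, or a separate decoupling argument; see Hil\'ario et al.\ (2015) and Blondel, Hil\'ario and Teixeira (2020). We have not found a proof of the Poincar\'e inequality in the published literature for any dimension or any supercritical infection rate.

Our main result settles the one dimensional case. Write $\eta^x$ for the configuration $\eta\in\{0,1\}^{\Z}$ flipped at $x$. The contact process with infection rate $\lambda$ has generator
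$$
Lf(\eta)=\sum_x \Big[\eta(x)+\lambda\big(1-\eta(x)\big)\big(\eta(x-1)+\eta(x+1)\big)\Big]\big[f(\eta^x)-f(\eta)\big].
$$
Let $S(t)$ be its semigroup, $\lambda_c$ its critical value and $\nu$ its upper invariant measure. Put
$$
D_xf(\eta)=\eta(x)\big[f(\eta^x)-f(\eta)\big]^2 .
$$

\begin{thm}\label{thm:main}
Consider the contact process on $\Z$. For every $\lambda>\lambda_c$ there is a $K<\infty$ such that
\begin{equation}\label{eq:main}
\Var_\nu(f)\le K\sum_{x\in\Z}\int D_xf\,d\nu
\end{equation}
for all cylinder functions $f$.
\end{thm}

\noindent{\bf Remarks.} (1) Births make no contribution to the right side of (\ref{eq:main}), so this is stronger than the usual Poincar\'e inequality. \\
(2) The proof is one dimensional. We do not obtain (\ref{eq:main}) on $\Z^d$ for $d\ge2$; see Section \ref{sec:open}.

\medskip
In the next two statements, $\gamma=1/(2K)$ and norms are taken with respect to $\nu$.

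\begin{cor}\label{cor:gap}
If $\lambda>\lambda_c$, then $-\int fLf\,d\nu\ge\gamma\Var_\nu(f)$ for all $f$ in the domain of $L$, and
\begin{equation}\label{eq:gap}
\Big\|S(t)f-\int f\,d\nu\Big\|_2\le e^{-\gamma t}\Big\|f-\int f\,d\nu\Big\|_2,\qquad f\in L^2(\nu),\ t\ge0.
\end{equation}
\end{cor}

\noindent{\bf Remarks.} (1) The result announced by V\"ollering (2013) would give (\ref{eq:gap}) with a constant factor on the right. Having the factor 1 is equivalent to the Poincar\'e inequality. \\
(2) The corollary verifies the hypothesis that Avena, Blondel and Faggionato (2018) impose on the environment (their Assumption 2). Their theory, which includes a convergent expansion for the speed of a weakly perturbed walk, therefore applies for all $\lambda>\lambda_c$. Limit theorems for walks in this environment were obtained by other methods by den Hollander and dos Santos (2014) and Mountford and Vares (2015).

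\begin{cor}\label{cor:hit}
Let $\eta_t$ be the stationary contact process on $\Z$ with marginal $\nu$, where $\lambda>\lambda_c$. Then for every Borel set $G\subset\{0,1\}^{\Z}$ and every $t\ge 0$,
$$
P(\eta_s\notin G\text{ for all }0\le s\le t)\le e^{-\gamma\,\nu(G)\,t}.
$$
\end{cor}

Note that $G$ need not be monotone or depend on finitely many coordinates. One might hope that a stronger functional inequality lies behind these results. The following elementary observation shows that the usual candidates fail.

\begin{prop}\label{prop:nolsi}
Consider the supercritical contact process on $\Z^d$, $d\ge1$. Then $\nu$ satisfies no logarithmic Sobolev inequality with respect to $L$. Furthermore, $S(t)$ is not bounded from $L^p(\nu)$ to $L^{p'}(\nu)$ for any $t>0$ and $1\le p<p'<\infty$.
\end{prop}

To prove Theorem \ref{thm:main}, we reveal the configuration from left to right, as in the martingale method of Lu and Yau (1993). We never condition on both sides of a site. This allows us to use the one-sided bound (\ref{eq:LS}) below, which is due to Liggett and Steif (2006). The laws before and after one site is revealed can be coupled so that they agree beyond distance $N$, except with probability $e^{-cN}$. Joining the two configurations by single flips in the obvious way, as in the path method of Diaconis and Stroock (1991), would cost a factor that is at least exponential in $N$, and this is too much. Instead, we slide a window of width of order $N^{1/3}$ across the region where they differ, and keep a fresh sample of the process behind it. The cost is then only $\exp(CN^{2/3})$.

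The plan is as follows. Section \ref{sec:graph} contains estimates on the graphical representation that hold uniformly in a conditioning on the left. Section \ref{sec:couple} gives the coupling, and Section \ref{sec:main} the proof of Theorem \ref{thm:main}. The corollaries and Proposition \ref{prop:nolsi} are proved in Section \ref{sec:cons}. Section \ref{sec:open} lists some questions.

\section{The Graphical Representation and Conditioning on One Side}\label{sec:graph}

Fix $\lambda>\lambda_c$, and note that $\lambda>1$. The letters $c$ and $C$ denote positive finite constants that depend only on $\lambda$ and may change from line to line.

We need three known facts. First, let $\tau$ be the extinction time of the process started from one site. Then for all $t\ge 0$ and all finite $A$,
\begin{equation}\label{eq:exp}
P(t<\tau<\infty)\le Ce^{-ct}\qquad\text{and}\qquad \nu\{\eta\equiv0\text{ on }A\}\le e^{-c|A|}.
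\end{equation}
This holds on $\Z^d$ for all $d$, by self-duality and Theorem 2.30 in Part I of Liggett (1999). The case $d=1$ goes back to Durrett and Griffeath (1983).

Second, van den Berg, H\"aggstr\"om and Kahn (2006) proved that $\nu$ is downward FKG. This means that $\nu$ is positively associated, and remains so when conditioned on having 0's on any finite set. In particular, with $q=\nu\{\eta(0)=0\}\in(0,1)$,
\begin{equation}\label{eq:assoc}
\nu\{\eta\equiv0\text{ on }A\}\ge q^{|A|}.
\end{equation}

Third, Theorem 1.2 of Liggett and Steif (2006) concerns a translation invariant downward FKG measure on $\{0,1\}^{\Z}$ that gives probability at most $(1-\rho)^n$ to $n$ consecutive 0's, for all $n$. It states that the conditional probability of a 1 at the origin, given any finite configuration to its right, is at least $\rho$. By (\ref{eq:exp}), reflection symmetry and martingale convergence, there is therefore a $\rho\in(0,1)$ with
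\begin{equation}\label{eq:LS}
\nu\{\eta(1)=1\mid\eta(x),\,x\le0\}\ge\rho\quad\text{a.s.}
\end{equation}
We fix this $\rho$, and an integer
$$
v\ge\lambda(e+1/\rho)+1 .
$$

We use the graphical representation (Liggett (1999), pages 32--33) with time running backwards. The point $(x,t)\in\Z\times[0,\infty)$ stands for the site $x$ at time $-t$, and $t$ is called its {\sl depth}. Deaths occur at each site at rate 1, and arrows $y\to x$ occur at rate $\lambda$ for each ordered pair of neighbors. The deaths at $x$ and the arrows {\sl into} $x$ are the marks {\sl located at} $x$. A configuration of marks is denoted by $\omega$, and its law by $P$.

A dual path moves towards greater depth, is stopped by deaths, and may jump from $x$ to $y$ at an arrow $y\to x$. Let $\xi^x_t$ be the set of sites at depth $t$ reached by dual paths from $(x,0)$. This is a contact process started from $\{x\}$. Put $\zeta_t(x)=1$ if dual paths from $(x,t)$ reach all depths, and $\zeta_t(x)=0$ otherwise. Then $\zeta_t$ has law $\nu$ and is independent of the marks above depth $t$. Read towards decreasing depth, it is the stationary contact process. We write $\eta=\eta(\omega)$ for $\zeta_0$. Thus, for every $t$,
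\begin{equation}\label{eq:dual}
\eta(x)=1\quad\text{if and only if}\quad\zeta_t\not\equiv0\text{ on }\xi^x_t .
\end{equation}
Let $\F_j$ be the $\sigma$-algebra generated by $\eta(x)$, $x\le j$. For $B\in\F_j$, always assumed to have positive probability, $P_B$, $E_B$ and $\nu_B$ refer to conditioning on $B$.

\begin{definition}
The {\sl horizon} $X^j_t$ starts at $j$ and, as the depth $t$ increases, jumps from $y$ to $y+1$ at each arrow $y+1\to y$. We put $H_j=\{(y,t):y\le X^j_t\}$.
\end{definition}

The process $X^j_t-j$ is Poisson of rate $\lambda$. Horizons are ordered in $j$, and two of them stay together once they meet. The horizon $X^j$ uses only marks in $H_j$, and a dual path that starts in $H_j$ cannot leave it. This gives the first of the following properties. The second follows from the strong Markov property at the successive jumps of $X^j$.

\smallskip
\noindent (H1) If $\omega'$ agrees with $\omega$ on the part of $H_j(\omega)$ of depth at least $s$, then the two give the same $\zeta_s$ on $(-\infty,j]$. If this is so with $s=0$, then also $H_j(\omega')=H_j(\omega)$.

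\smallskip
\noindent (H2) Given $H_j$ and the marks in it, the marks outside $H_j$ are Poisson with their original intensities.

\smallskip
The conditioning event $B$ may be very unlikely. The next lemma shows that it nevertheless has a bounded effect on the recent marks to its right.

\begin{lemma}\label{lem:tilt}
Let $B\in\F_0$ and $T>0$, and let $n$ be the number of arrows $1\to0$ above depth $T$. Suppose that $U\ge0$ is determined by these arrows and the marks located in $[1,\infty)\times[0,T]$. Then
$$
E_BU\le e^{\lambda T}E\big[(1+1/\rho)^nU\big].
$$
\end{lemma}

\noindent{\sl Proof:} Let $\nu_-$ be the marginal of $\nu$ on $(-\infty,0]$. Let $R(t)$ be the transition kernel of the contact process on this half line, and let $J$ be the kernel that sets the value at $0$ equal to 1. As measures,
\begin{equation}\label{eq:kernels}
\nu_-R(t)\le e^{\lambda t}\nu_-\qquad\text{and}\qquad\nu_-J\le\rho^{-1}\nu_- .
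\end{equation}
The first inequality holds because $\nu$ is invariant and, with probability $e^{-\lambda t}$, there is no arrow $1\to0$ during a period of length $t$. The second is (\ref{eq:LS}).

Now condition on all the marks that $U$ is allowed to depend on. For a subset $\mathcal A$ of the $n$ arrows, define a configuration $\eta^{\mathcal A}$ on $(-\infty,0]$ as follows. Start from $\zeta_T$, run the half line process for time $T$ using its own marks, and apply $J$ at the times in $\mathcal A$. Neither $\zeta_T$ nor these marks are affected by the conditioning. So by (\ref{eq:kernels}), the conditional law of $\eta^{\mathcal A}$ is at most $e^{\lambda T}\rho^{-|\mathcal A|}\nu_-$.

The restriction of $\eta$ to $(-\infty,0]$ is one of the $\eta^{\mathcal A}$: take for $\mathcal A$ the set of arrows at which site 1 is infected. Summing over $\mathcal A$, the conditional probability of $B$ is at most $e^{\lambda T}(1+1/\rho)^nP(B)$. Multiply by $U$ and take expectations. $\blacksquare$

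\medskip
Say that an interval $I$ is {\sl $\epsilon$-quiet} if above depth $\epsilon$ there is no death in $I$ and no arrow with an endpoint in $I$.

\begin{lemma}\label{lem:horizon}
If $B\in\F_j$, $r\ge0$, $\ell\ge1$ and $0<\epsilon\le1$, then
\begin{equation}\label{eq:horizon}
P_B(X^j_t>j+r+vt\text{ for some }t\ge0)\le Ce^{-r}
\end{equation}
and
\begin{equation}\label{eq:quiet}
P_B\big((j,j+\ell]\text{ is not $\epsilon$-quiet}\big)\le C\ell\epsilon .
\end{equation}
\end{lemma}

\noindent{\sl Proof:} Take $j=0$. We have $X^0_T\le X^1_T$, and $X^1_T$ is determined by the marks located in $[1,\infty)\times[0,T]$. It is therefore independent of $n$, and Lemma \ref{lem:tilt} gives
$$
E_B\exp(X^0_T)\le e^{\lambda T}\,e^{\lambda T/\rho}\,e^{1+\lambda(e-1)T}\le e^{1+(v-1)T}.
$$
The event in (\ref{eq:horizon}) implies that $X^0_T>r+v(T-1)$ for some integer $T\ge1$. For a given $T$, this has $P_B$-probability at most $e^{1+v-r-T}$. Summing over $T$ proves (\ref{eq:horizon}).

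For (\ref{eq:quiet}), apply Lemma \ref{lem:tilt} with $T=\epsilon$. Take $U$ to be $n$ plus the number of marks located in $[1,\ell+1]\times[0,\epsilon]$. $\blacksquare$

\medskip
We will also need to know that the conditioning does not empty the process at a large depth. The point is to use (\ref{eq:LS}) at that depth, rather than at depth 0.

\begin{lemma}\label{lem:deep}
Let $B\in\F_j$, $k\ge j$ and $s>0$. Let $\Xi$ be a finite subset of $(k,\infty)$ that is determined by the marks located in $(k,\infty)\times[0,s]$. Then
$$
P_B\big(X^j_s\le k,\ \Xi\ne\emptyset,\ \zeta_s\equiv0\text{ on }\Xi\big)\le E\big[(1-\rho)^{|\Xi|};\,\Xi\ne\emptyset\big].
$$
\end{lemma}

\noindent{\sl Proof:} The event $B\cap\{X^j_s\le k\}$ is determined by the marks located in $(-\infty,k]\times[0,s]$ and the restriction of $\zeta_s$ to $(-\infty,k]$. It is therefore independent of $\Xi$. Condition on this restriction and on all marks above depth $s$. Applying (\ref{eq:LS}) to the sites of $\Xi$ from left to right, we see that $\zeta_s\equiv0$ on $\Xi$ with conditional probability at most $(1-\rho)^{|\Xi|}$. Hence the unconditioned probability of the event in the lemma intersected with $B$ is at most $P(B)$ times the right side. $\blacksquare$

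\section{Coupling the Conditioned and Unconditioned Processes}\label{sec:couple}

We begin with a local quantity that measures how far $\eta(x)$ is from being decided by depth $s$. For an integer $s\ge1$, let
$$
\Lambda(x,s)=[x-vs,x+vs]\times[0,s].
$$
Say that $x$ {\sl escapes} by depth $s$ if $X^x_s>x+vs$, or if the mirror image of this event occurs on the left of $x$. This is determined by the marks in $\Lambda(x,s)$, and has probability at most $2e^{\lambda(e-1)s-vs}\le2e^{-s}$. If $x$ does not escape, then the sets $\xi^x_t$, $t\le s$, lie in $[x-vs,x+vs]$ and are determined by the same marks. So
$$
\psi_{x,s}=\begin{cases}1&\text{if $x$ escapes by depth $s$,}\\ (1-\rho)^{|\xi^x_s|}\,1_{\{\xi^x_{s-1}\ne\emptyset\}}&\text{otherwise}\end{cases}
$$
is a function of the marks in $\Lambda(x,s)$.

If $\xi^x$ dies at a depth in $(s-1,s]$, then $\psi_{x,s}=1$. Hence for any configuration of marks,
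\begin{equation}\label{eq:decide}
\eta(x)\ne1_{\{\xi^x_s\ne\emptyset\}}\quad\text{implies that}\quad\psi_{x,s'}=1\text{ for some }s'>s .
\end{equation}
We also have
\begin{equation}\label{eq:psi}
E\psi_{x,s}\le Ce^{-cs}.
\end{equation}
To check this, use (\ref{eq:assoc}) and (\ref{eq:dual}) to get
$$
E\big[q^{|\xi^x_s|};\,\xi^x_{s-1}\ne\emptyset\big]\le P\big(\xi^x_{s-1}\neq\emptyset,\ \eta(x)=0\big)=P(s-1<\tau<\infty).
$$
Since $q\le1-\rho$, we can write $1-\rho=q^\theta$ with $0<\theta\le1$. Now (\ref{eq:psi}) follows from Jensen's inequality and (\ref{eq:exp}).

Given two configurations of marks $\alpha$ and $\sigma$, let $\Gamma_j(\alpha,\sigma)$ consist of the marks of $\alpha$ in $H_j(\alpha)$ and the marks of $\sigma$ outside $H_j(\alpha)$. By (H1), it has the same horizon $X^j$ as $\alpha$, and gives the same $\eta$ on $(-\infty,j]$. By (H2), if $B\in\F_j$, then
\begin{equation}\label{eq:graft}
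\Gamma_j(\alpha,\sigma)\text{ has law $P_B$ when $\alpha,\sigma$ are independent with laws $P_B,P$.}
\end{equation}

We now show that $\eta(\Gamma_j(\alpha,\sigma))$ agrees with $\eta(\sigma)$ to the right of $j$, apart from a short initial stretch. For later use, the marks of $\sigma$ in a shallow wedge are allowed to be fixed in advance.

\begin{prop}\label{prop:couple}
Let $B\in\F_j$, and let $r\ge3$ be an integer. Let $V$ be either empty or of the form $\{(y,t):y>a+7vt\}$ with $a\ge j+2r$. Let $w$ be a fixed configuration of marks in $V$. Take independent $\alpha$ and $\sigma^\circ$ with laws $P_B$ and $P$. Obtain $\sigma$ from $\sigma^\circ$ by replacing its marks in $V$ by $w$, and put $\omega=\Gamma_j(\alpha,\sigma)$. Then
\begin{equation}\label{eq:nonempty}
P\big(\eta(\omega)\equiv0\text{ on }(j,j+r]\big)\le Ce^{-cr}
\end{equation}
and
\begin{equation}\label{eq:agree}
P\big(\eta(\omega)\not\equiv\eta(\sigma)\text{ on }[j+5vr,\infty)\big)\le Ce^{-r}+\sum_{s\ge r}\sum_{x=j}^{j+6vs}E\psi_{x,s}(\sigma).
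\end{equation}
\end{prop}

\noindent (We only consider $w$ for which horizons do not explode. This will be true almost surely in the application.)

\medskip
\noindent{\sl Proof:} Put $\omega^\circ=\Gamma_j(\alpha,\sigma^\circ)$. It has law $P_B$, and it agrees with $\omega$ outside $V$. Let
$$
\mathcal H=\{X^{j+r}_t(\omega^\circ)\le j+2r+vt\text{ for all }t\}.
$$
Since $B\in\F_{j+r}$, (\ref{eq:horizon}) gives $P(\mathcal H^c)\le Ce^{-r}$. On $\mathcal H$, the region $H_{j+r}(\omega^\circ)$ misses $V$, so $\eta(\omega)=\eta(\omega^\circ)$ on $(-\infty,j+r]$ by (H1). By (\ref{eq:LS}), $\eta(\omega^\circ)\equiv0$ on $(j,j+r]$ with probability at most $(1-\rho)^r$. This proves (\ref{eq:nonempty}).

Next, fix $x\ge j+5vr$, and set
$$
s=s(x)=\Big\lfloor\frac{x-j-2r}{3v}\Big\rfloor,\qquad k=j+2r+vs .
$$
Then $s\ge r\ge3$, and so
\begin{equation}\label{eq:sx}
j+2r+3vs\le x\le j+2r+4vs\le j+6vs .
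\end{equation}
All sites of $\Lambda(x,s)$ are therefore to the right of $k$. On $\mathcal H$ we have $X^j_s(\alpha)=X^j_s(\omega^\circ)\le k$. So on $\mathcal H$, the configurations $\omega$ and $\sigma$ agree in $\Lambda(x,s)$, and so do $\omega^\circ$ and $\sigma^\circ$.

Let
$$
\mathcal H_x=\{X^{x+vs}_t(\omega^\circ)\le x+vs+s+vt\text{ for all }t\}.
$$
Again by (\ref{eq:horizon}), $P(\mathcal H_x^c)\le Ce^{-s}$. For $t\ge s$, (\ref{eq:sx}) gives
$$
x+vs+s+vt\le j+2r+6vs+vt\le j+2r+7vt .
$$
So on $\mathcal H_x$, the part of $H_{x+vs}(\omega^\circ)$ of depth at least $s$ misses $V$. By (H1), $\zeta_s(\omega)=\zeta_s(\omega^\circ)$ on $(-\infty,x+vs]$.

For any configuration of marks, define a set $\Xi$ as follows. Replace the marks in $V$ by $w$. Then take $\Xi=\xi^x_s$ if $x$ does not escape by depth $s$, and $\Xi=\emptyset$ if it does. This set is determined by the marks in $\Lambda(x,s)$.

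Suppose that $\mathcal H\cap\mathcal H_x$ occurs and that $x$ does not escape by depth $s$ in $\sigma$. Then
$$
\xi^x_s(\omega)=\xi^x_s(\sigma)=\Xi(\omega^\circ).
$$
By (\ref{eq:dual}), $\eta(\omega)(x)$ can differ from $1_{\{\xi^x_s(\sigma)\ne\emptyset\}}$ only if $\Xi(\omega^\circ)$ is nonempty and $\zeta_s(\omega^\circ)\equiv0$ on it. Apply Lemma \ref{lem:deep} to $\omega^\circ$, and compute the right side of that lemma using $\sigma^\circ$. After adding the probabilities of escape and of $\mathcal H_x^c$, we obtain
$$
P\big(\mathcal H,\ \eta(\omega)(x)\ne1_{\{\xi^x_s(\sigma)\ne\emptyset\}}\big)\le Ce^{-s}+E\psi_{x,s}(\sigma).
$$
Together with (\ref{eq:decide}) for $\sigma$, this yields
$$
P\big(\mathcal H,\ \eta(\omega)(x)\ne\eta(\sigma)(x)\big)\le Ce^{-s(x)}+\sum_{s'\ge s(x)}E\psi_{x,s'}(\sigma).
$$
Summing over $x\ge j+5vr$ and using (\ref{eq:sx}) gives (\ref{eq:agree}). $\blacksquare$

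\medskip
\noindent{\bf Remark.} When $V$ is empty, the right side of (\ref{eq:agree}) is at most $Ce^{-cr}$ by (\ref{eq:psi}). A qualitative statement about the fading influence of 0's in a half space was proved in all dimensions by Bethuelsen and Forsstr\"om (2026). Related uses of the downward FKG property in the time direction appear in van den Berg and Bethuelsen (2018).

\section{Moving Windows and the Poincar\'e Inequality}\label{sec:main}

We first bound the effect of rewriting one interval. For an interval $I$ and $u\in\{0,1\}^I$, let $\eta^{I,u}$ equal $u$ on $I$ and $\eta$ off $I$. Put
$$
\osc_If(\eta)=\max_{u,u'}|f(\eta^{I,u})-f(\eta^{I,u'})|,
$$
and let $Q(I,\epsilon)$ be the event that $I$ is $\epsilon$-quiet and $\eta\not\equiv0$ on $I$.

\begin{lemma}\label{lem:window}
If $I=(j,j+\ell]$, $B\in\F_j$ and $0<\epsilon\le1$, then
$$
E_B\big[(\osc_If(\eta))^2;\,Q(I,\epsilon)\big]\le\ell\,(3\ell/\epsilon)^{3\ell}\sum_{x\in I}\int D_xf\,d\nu_B .
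$$
\end{lemma}

\noindent{\sl Proof:} Call a mark above depth $\epsilon$ {\sl inner} if it is a death in $I$ or an arrow with both endpoints in $I$. Let $Q'$ be the event that $\zeta_\epsilon\not\equiv0$ on $I$ and that no arrow above depth $\epsilon$ has exactly one endpoint in $I$. Then $Q(I,\epsilon)$ is the event that $Q'$ occurs and there are no inner marks. The event $Q'$ is independent of the inner marks, and on $Q'$ they do not affect $\eta$ off $I$.

Given $u$, consider the following list of $k\le3\ell$ inner marks, in the order of real time. First come arrows that cross $I$ from left to right, then arrows that cross it from right to left, and then a death at each 0 of $u$. On $Q'$, these marks produce $\eta=u$ on $I$. Since $\lambda>1$, the probability that the inner marks are exactly this list is at least $\epsilon^k/k!\ge(\epsilon/3\ell)^{3\ell}$ times the probability that there are none. Hence for $g\ge0$,
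$$
E\big[g(\eta^{I,u});\,Q(I,\epsilon)\big]\le(3\ell/\epsilon)^{3\ell}E\big[g(\eta);\,\eta=u\text{ on }I\big].
$$
Sum this over $u$, with $g=1_B\sum_{x\in I}D_xf$. Any two elements of $\{0,1\}^I$ are joined by at most $\ell$ flips, so the Cauchy--Schwarz inequality gives
$$
(\osc_If(\eta))^2\le\ell\sum_u\sum_{x\in I}D_xf(\eta^{I,u}).
$$
The lemma follows. $\blacksquare$

\medskip
For a large integer $N$, we will use the parameters
$$
r=\lceil N^{1/3}\rceil,\qquad\ell=11vr,\qquad\epsilon=e^{-r}.
$$
The factor in Lemma \ref{lem:window} is then at most $\exp(CN^{2/3})$.

The window must start at a place where the marks are well behaved at every scale from $r$ upwards. For $b\in\Z$, define
$$
V_b=\{(y,t):y>b+2vr+7vt\},\qquad\Psi_{b,s}=\sum_{|x-b|\le15vs}\psi_{x,s}.
$$
By (\ref{eq:psi}), there is a $\delta\in(0,1/4)$, depending only on $\lambda$, such that $E\Psi_{b,s}\le e^{-2\delta s}$ for all large $s$.

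\begin{definition}
The site $b$ is {\sl clear} if no mark is located in $[b,b+\ell+1]\times[0,\epsilon]$, and for all $s\ge r$,
$$
\Psi_{b,s}<1\qquad\text{and}\qquad E[\Psi_{b,s}\mid\text{the marks in }V_b]\le e^{-\delta s}.
$$
\end{definition}

A given site can fail to be clear with probability as large as $\exp(-CN^{1/3})$. We need a much smaller error, and we get it by allowing a choice of $b$.

\begin{lemma}\label{lem:clear}
For large $N$, the probability that no site in $[2N,3N]$ is clear is at most $e^{-cN}$.
\end{lemma}

\noindent{\sl Proof:} Let $F_{b,s}$ be the event that one of the two inequalities fails at $(b,s)$. When $s=r$, include in it the event that a mark is located in $[b,b+\ell+1]\times[0,\epsilon]$. By Markov's inequality, $P(F_{b,s})\le e^{-\delta s/2}$ for all $s\ge r$ if $N$ is large. The event $F_{b,s}$ is determined by the marks located at sites of $J_{b,s}=[b-16vs,b+16vs]$.

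The union of the $F_{b,s}$ over $b\in[2N,3N]$ and $s>N$ has probability at most $CNe^{-\delta N/2}$. Suppose that none of these occurs and that no site is clear. Then each $b\in[2N,3N]$ has an $s(b)\in[r,N]$ for which $F_{b,s(b)}$ occurs. Go through the intervals $J_{b,s(b)}$ in order of decreasing length, and keep each one that is disjoint from those already kept. Call the kept intervals $J_{b_i,s_i}$. Every $b\in[2N,3N]$ is within $32vs_i$ of some $b_i$, so
$$
\sum_is_i\ge N/(65v).
$$

At most $N/r+1$ intervals are kept, since the $b_i$ are more than $r$ apart. The number of possible families $\{(b_i,s_i)\}$ is thus at most $(N+1)^{2(N/r+1)}=e^{o(N)}$. For a fixed family, the events $F_{b_i,s_i}$ are independent, so they all occur with probability at most $\exp(-\delta N/(130v))$. Summing over the families completes the proof. $\blacksquare$

\medskip
We can now bound the effect of revealing one more site.

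\begin{prop}\label{prop:step}
Let $f$ be a cylinder function of the coordinates $x\ge-M$, where $M\ge0$. Let $A$ be an event that specifies $\eta$ on $[-M,-1]$, and let $B\subset A$ specify $\eta$ on $[-M,0]$. Then
$$
\Big[\int f\,d\nu_B-\int f\,d\nu_A\Big]^2\le C\sum_{x\ge0}e^{-cx}\int D_xf\,d(\nu_A+\nu_B),
$$
with constants that do not depend on $f$, $M$, $A$ or $B$.
\end{prop}

\noindent{\sl Proof:} Write $d_x=\int D_xf\,d(\nu_A+\nu_B)$. Let $\alpha$, $\alpha'$ and $\hat\omega$ be independent, with laws $P_B$, $P_A$ and $P$. Put
$$
\omega=\Gamma_0(\alpha,\hat\omega),\quad\omega'=\Gamma_{-1}(\alpha',\hat\omega),\quad Y=\eta(\omega),\quad Y'=\eta(\omega').
$$
By (\ref{eq:graft}), $Y$ and $Y'$ have laws $\nu_B$ and $\nu_A$. For $b\in[2N,3N]$, let $G_{N,b}$ be the event that

\smallskip
(a) $X^0_t(\alpha)\le N+vt$ and $X^{-1}_t(\alpha')\le N+vt$ for all $t$,

(b) $Y=Y'=\eta(\hat\omega)$ on $[N,\infty)$, and

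(c) $b$ is clear for $\hat\omega$.

\smallskip
\noindent Let $G_N$ be the union of these events over $b$. Use (\ref{eq:horizon}) for (a), Proposition \ref{prop:couple} with $V$ empty and $\lfloor N/5v\rfloor$ in place of $r$ for (b), and Lemma \ref{lem:clear} for (c). This gives
\begin{equation}\label{eq:GN}
P(G_N^c)\le Ce^{-cN}.
\end{equation}
We will show that for all $N\ge N_0=N_0(\lambda)$,
\begin{equation}\label{eq:key}
E\big[(f(Y)-f(Y'))^2;\,G_N\big]\le\exp(CN^{2/3})\sum_{x=0}^{4N}d_x .
\end{equation}

This is enough. Indeed, let $\mathcal N$ be the first $N\ge N_0$ for which $G_N$ occurs. By (\ref{eq:GN}), $\mathcal N$ is finite a.s., and $P(\mathcal N=N)\le Ce^{-cN}$. So
\begin{align*}
|Ef(Y)-Ef(Y')|&\le\sum_{N\ge N_0}P(\mathcal N=N)^{1/2}\,E\big[(f(Y)-f(Y'))^2;\,G_N\big]^{1/2}\\
&\le C\sum_{N\ge N_0}e^{-cN}\Big(\sum_{x=0}^{4N}d_x\Big)^{1/2}.
\end{align*}
The proposition follows by squaring, applying the Cauchy--Schwarz inequality, and interchanging the sums.

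To prove (\ref{eq:key}), fix $N$ and $b$. We construct a chain of configurations from $Y$ to $Y'$. Let $w$ be the marks of $\hat\omega$ in $V_b$. Take a new independent $\sigma^\circ$ with law $P$, and obtain $\sigma$ from it by replacing its marks in $V_b$ by $w$. For $-1\le j\le b$, let $B_j$ be the cylinder event that specifies on $[-M,j]$ the values taken there by $Y$. Define $B_j'$ in the same way from $Y'$. Thus $B_{-1}=B'_{-1}=A$ and $B_0=B$.

Given everything constructed so far, choose $\alpha_j$ and $\alpha_j'$ with laws $P_{B_j}$ and $P_{B_j'}$, taking $\alpha'_{-1}=\alpha_{-1}$. Put
$$
\omega_j=\Gamma_j(\alpha_j,\sigma),\quad\omega_j'=\Gamma_j(\alpha'_j,\sigma),\quad Z_j=\eta(\omega_j),\quad Z_j'=\eta(\omega'_j).
$$
The chain is
\begin{equation}\label{eq:chain}
Y,\ Z_b,\ Z_{b-1},\ \dots,\ Z_0,\ Z_{-1}=Z'_{-1},\ Z_0',\ \dots,\ Z_b',\ Y'.
\end{equation}

\smallskip
\noindent{\sl Step 1: The laws of the intermediate configurations.} We claim that for any function $U\ge0$ of the marks,
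\begin{equation}\label{eq:laws}
\begin{aligned}
E[U(\omega_j);\,G_{N,b}]&\le E_BU,&&0\le j\le b,\\
E[U(\omega'_j);\,G_{N,b}]&\le E_AU,&&-1\le j\le b.
\end{aligned}
\end{equation}

Since $b$ is clear on $G_{N,b}$, it does not escape in $\hat\omega$ by any depth $s\ge r$. Hence $X^b_t(\hat\omega)\le b+vr+vt$ for all $t$. The horizon $X^b(\omega)$ follows $X^b(\hat\omega)$ until it meets $X^0(\alpha)$, and follows $X^0(\alpha)$ from then on. By (a), then, $H_b(\omega)$ misses $V_b$ on $G_{N,b}$. As $H_0(\alpha)\subset H_b(\omega)$, the marks of $\omega$ in $V_b$ are exactly $w$.

Now take $0\le j\le b$, and let $\beta\subset B$ be a possible value of $B_j$. By (H1), the event $\beta\cap\{H_b\cap V_b=\emptyset\}$ is determined by the marks outside $V_b$. It is therefore independent of the marks in $V_b$ under $P$. Since $\omega$ has law $P_B$, it follows that for any measurable set $W$ of configurations in $V_b$,
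$$
P(B_j=\beta,\ w\in W,\ G_{N,b})\le P_B(\beta)\,P(w\in W).
$$

The conditional law of $\omega_j$ given $(\alpha,\alpha',\hat\omega)$ depends only on $(B_j,w)$. Suppose that this pair had the product law on the right side of the last display. Then $\sigma$ would have law $P$ and be independent of $\alpha_j$. By (\ref{eq:graft}), $\omega_j$ would have law $\sum_\beta P_B(\beta)P_\beta=P_B$. This proves the first line of (\ref{eq:laws}). The second is proved in the same way, with $\omega'$ and $A$ in place of $\omega$ and $B$.

\smallskip
\noindent{\sl Step 2: Neighbors in the chain differ only in a window.} Put $I_j=(j,j+\ell]$. Let $\mathcal S$ be the event that

\smallskip
(i) $\omega_j$ and $\omega_j'$ belong to $Q(I_j,\epsilon)$ for all $-1\le j\le b$,

(ii) $Z_j=Z_j'=\eta(\sigma)$ on $[j+5vr,\infty)$ for all $-1\le j\le b$, and

(iii) $\eta(\sigma)=\eta(\hat\omega)$ on $[b+\ell,\infty)$.

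\smallskip
\noindent Write $P^*$ and $E^*$ for conditioning on $(\alpha,\alpha',\hat\omega)$. We claim that if $N$ is large, then
\begin{equation}\label{eq:half}
P^*(\mathcal S)\ge1/2\quad\text{on }G_{N,b}.
\end{equation}

Since $b$ is clear, $E^*\Psi_{b,s}(\sigma)\le e^{-\delta s}$ for $s\ge r$. If $x<b-15vs$, then $\Lambda(x,s)$ misses $V_b$, so $E^*\psi_{x,s}(\sigma)=E\psi_{x,s}$. Therefore, by (\ref{eq:psi}),
\begin{equation}\label{eq:sumpsi}
\sum_{s\ge r}\ \sum_{x=-1}^{b+15vs}E^*\psi_{x,s}(\sigma)\le CNe^{-cr}.
\end{equation}

Under $P^*$, Proposition \ref{prop:couple} applies to each $\omega_j$ and $\omega_j'$, with $V=V_b$. By (\ref{eq:agree}) and (\ref{eq:sumpsi}), the $P^*$-probability that (ii) fails is at most $CN^2e^{-cr}$.

By (\ref{eq:nonempty}), $Z_j\equiv0$ on $I_j$ with $P^*$-probability at most $Ce^{-cr}$. Each mark of $\omega_j$ is a mark either of $w$ or of $\Gamma_j(\alpha_j,\sigma^\circ)$. No mark of $w$ can prevent $I_j$ from being $\epsilon$-quiet, since $b$ is clear. The configuration $\Gamma_j(\alpha_j,\sigma^\circ)$ has law $P_{B_j}$ under $P^*$, so (\ref{eq:quiet}) applies to it. The same statements hold for $\omega_j'$. Hence (i) fails with $P^*$-probability at most $CN(e^{-cr}+\ell\epsilon)$.

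For (iii), take $x\ge b+\ell$ and let $s=\lfloor(x-b)/11v\rfloor$. Then $s\ge r$ and $11vs\le x-b\le15vs$. It follows that $\Lambda(x,s)\subset V_b$, so that $\sigma$ and $\hat\omega$ agree in this box. Since $b$ is clear, $\psi_{x,s'}(\hat\omega)<1$ for all $s'\ge s$. In particular, $x$ does not escape by depth $s$, and so $\xi^x_s(\sigma)=\xi^x_s(\hat\omega)$. Also, $\eta(\hat\omega)(x)=1_{\{\xi^x_s(\hat\omega)\ne\emptyset\}}$ by (\ref{eq:decide}). Applying (\ref{eq:decide}) to $\sigma$, we see that $\eta(\sigma)(x)\ne\eta(\hat\omega)(x)$ forces $\psi_{x,s'}(\sigma)=1$ for some $s'>s$. So (\ref{eq:sumpsi}) bounds the $P^*$-probability that (iii) fails.

As $r\ge N^{1/3}$, all three bounds tend to zero as $N\to\infty$. This proves (\ref{eq:half}).

\smallskip
\noindent{\sl Step 3: Summing along the chain.} Suppose that $G_{N,b}\cap\mathcal S$ occurs. For $-1\le j<b$, the configurations $Z_j$ and $Z_{j+1}$ agree on $[-M,j]$ by construction, and they agree to the right of $I_j$ by (ii). Similarly, $Z_b$ and $Y$ agree on $[-M,b]$, and they agree to the right of $I_b$ by (ii), (iii) and (b). The same holds for the second half of (\ref{eq:chain}). Therefore
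$$
|f(Y)-f(Y')|\le\sum_{j=-1}^b\big[\osc_{I_j}f(Z_j)+\osc_{I_j}f(Z'_j)\big].
$$

The left side is a function of $(\alpha,\alpha',\hat\omega)$. So by (\ref{eq:half}), inserting the indicator of $\mathcal S$ in its second moment on $G_{N,b}$ costs at most a factor of 2. Now apply the Cauchy--Schwarz inequality, (i), (\ref{eq:laws}) and Lemma \ref{lem:window}, recalling that $\omega_{-1}=\omega'_{-1}$. The result is
$$
E\big[(f(Y)-f(Y'))^2;\,G_{N,b}\big]\le8(b+2)\,\ell\,(3\ell/\epsilon)^{3\ell}\sum_{j=-1}^b\sum_{x\in I_j}d_x .
$$
For large $N$, all the $I_j$ lie in $[0,4N]$. Summing over $b\in[2N,3N]$ gives (\ref{eq:key}). $\blacksquare$

\medskip
\noindent{\sl Proof of Theorem \ref{thm:main}:} Suppose that $f$ depends on the coordinates in $[-M,M]$. Let $\mathcal G_i$ be generated by $\eta(x)$, $-M\le x\le i$, with $\mathcal G_{-M-1}$ trivial. Put
$$
\Delta_i=E[f\mid\mathcal G_i]-E[f\mid\mathcal G_{i-1}].
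$$
Proposition \ref{prop:step}, translated by $i$, says that
$$
\Delta_i^2\le C\sum_{x\ge0}e^{-cx}\Big(E[D_{i+x}f\mid\mathcal G_{i-1}]+E[D_{i+x}f\mid\mathcal G_i]\Big).
$$
Since martingale differences are orthogonal,
$$
\Var_\nu(f)=\sum_{i=-M}^ME\Delta_i^2\le\frac{2C}{1-e^{-c}}\sum_{y\in\Z}\int D_yf\,d\nu .\qquad\blacksquare
$$

\medskip
\noindent{\bf Remark.} Summing only over $i>j$ shows that (\ref{eq:main}) remains true, with the same $K$, when $\nu$ is conditioned on its values on an interval $[-M,j]$ and $f$ depends only on the coordinates to the right of $j$.

\section{Convergence, Waiting Times and a Limitation}\label{sec:cons}

\noindent{\sl Proof of Corollary \ref{cor:gap}:} For a cylinder function $f$, invariance gives $\int L(f^2)\,d\nu=0$. The function $L(f^2)-2fLf$ is the sum over $x$ of the flip rate at $x$ times $[f(\eta^x)-f(\eta)]^2$. Keeping only the deaths, we get
$$
-\int fLf\,d\nu\ge\frac12\sum_x\int D_xf\,d\nu\ge\gamma\Var_\nu(f).
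$$
The cylinder functions form a core, so the inequality between the two outer terms extends to the domain of $L$. For $f$ in this domain,
$$
\frac d{dt}\Var_\nu(S(t)f)=2\int S(t)f\;LS(t)f\,d\nu\le-2\gamma\Var_\nu(S(t)f).
$$
This gives (\ref{eq:gap}) on a dense subset of $L^2(\nu)$, and hence on all of it. $\blacksquare$

\medskip
\noindent{\sl Proof of Corollary \ref{cor:hit}:} Let $f$ and $g$ be unit vectors in $L^2(\nu)$ that vanish on $G$, and call their means $a$ and $a'$. Then $|aa'|\le1-\nu(G)$. By (\ref{eq:gap}), for $h>0$,
\begin{align*}
\int g\,S(h)f\,d\nu&\le aa'+e^{-\gamma h}\sqrt{(1-a^2)(1-a'^2)}\\
&\le|aa'|+e^{-\gamma h}(1-|aa'|)\le1-(1-e^{-\gamma h})\nu(G).
\end{align*}
The last expression therefore bounds the norm of the operator $1_{G^c}S(h)1_{G^c}$. Taking $h=t/n$, we find that
$$
P(\eta_{kt/n}\notin G\text{ for }0\le k\le n)\le\big[1-(1-e^{-\gamma t/n})\nu(G)\big]^n .
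$$
Let $n\to\infty$. $\blacksquare$

\medskip
\noindent{\sl Proof of Proposition \ref{prop:nolsi}:} We compare the volume of an empty box with its surface, as in Proposition 1.1 of Liggett and Steif (2006). Let $f$ be the indicator of $\{\eta\equiv0\text{ on }[1,n]^d\}$, and let $a=\int f\,d\nu$. Then $0<a\le\exp(-cn^d)$ by (\ref{eq:exp}). An empty box receives infections at rate at most $2d\lambda n^{d-1}$. Consequently,
$$
-\int fLf\,d\nu\le2d\lambda n^{d-1}a\qquad\text{and}\qquad S(t)f\ge\exp(-2d\lambda n^{d-1}t)f .
$$
The entropy of $f^2$ is $a\log(1/a)\ge cn^da$. For large $n$, this exceeds any fixed multiple of $-\int fLf\,d\nu$, so there is no logarithmic Sobolev inequality. Finally,
$$
\frac{\|S(t)f\|_{p'}}{\|f\|_p}\ge\exp\Big[cn^d\Big(\frac1p-\frac1{p'}\Big)-2d\lambda n^{d-1}t\Big]\longrightarrow\infty .\qquad\blacksquare
$$

\section{Questions that remain open}\label{sec:open}

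\noindent 1. Does (\ref{eq:main}) hold on $\Z^d$ for $d\ge2$ and all $\lambda>\lambda_c$?

\medskip
\noindent{\bf Remark.} The bound (\ref{eq:LS}) has a version on $\Z^d$, with the lexicographic past in place of the half line. Lemma \ref{lem:tilt}, however, uses the fact that a single edge separates the past from the future. In higher dimensions, we cannot exclude the possibility that, for special configurations in the past, revealing one site changes the law of the future along the entire boundary.

\medskip
\noindent 2. Does (\ref{eq:main}) hold for finite range contact processes on $\Z$, and for the contact process on a strip?

\medskip
\noindent 3. How fast does the best constant $K$ grow as $\lambda\downarrow\lambda_c$? In particular, is it bounded by a power of $(\lambda-\lambda_c)^{-1}$?

\section*{References}
{\small\parindent0pt\parskip3pt

L. Avena, O. Blondel and A. Faggionato (2018). Analysis of random walks in dynamic random environments via $L^2$-perturbations. {\sl Stochastic Process. Appl.} {\bf 128}, 3490--3530.

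J. van den Berg and S. A. Bethuelsen (2018). Stochastic domination in space-time for the contact process. {\sl Random Structures Algorithms} {\bf 53}, 221--237.

J. van den Berg, O. H\"aggstr\"om and J. Kahn (2006). Some conditional correlation inequalities for percolation and related processes. {\sl Random Structures Algorithms} {\bf 29}, 417--435.

S. A. Bethuelsen and M. P. Forsstr\"om (2026). Mixing for Poisson representable processes and consequences for the Ising model and the contact process. {\sl Stochastic Process. Appl.} {\bf 192}, 104831.

O. Blondel, M. R. Hil\'ario and A. Teixeira (2020). Random walks on dynamical random environments with nonuniform mixing. {\sl Ann. Probab.} {\bf 48}, 2014--2051.

N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli (2008). Kinetically constrained spin models. {\sl Probab. Theory Related Fields} {\bf 140}, 459--504.

J.-R. Chazottes, F. Redig and F. V\"ollering (2011). The Poincar\'e inequality for Markov random fields proved via disagreement percolation. {\sl Indag. Math.} {\bf 22}, 149--164.

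P. Diaconis and D. Stroock (1991). Geometric bounds for eigenvalues of Markov chains. {\sl Ann. Appl. Probab.} {\bf 1}, 36--61.

R. Durrett and D. Griffeath (1983). Supercritical contact processes on $Z$. {\sl Ann. Probab.} {\bf 11}, 1--15.

M. R. Hil\'ario, F. den Hollander, R. S. dos Santos, V. Sidoravicius and A. Teixeira (2015). Random walk on random walks. {\sl Electron. J. Probab.} {\bf 20}, no.\ 95.

F. den Hollander and R. S. dos Santos (2014). Scaling of a random walk on a supercritical contact process. {\sl Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 50}, 1276--1300.

T. M. Liggett (1989). Exponential $L_2$ convergence of attractive reversible nearest particle systems. {\sl Ann. Probab.} {\bf 17}, 403--432.

T. M. Liggett (1999). {\sl Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer.

T. M. Liggett and J. E. Steif (2006). Stochastic domination: the contact process, Ising models and FKG measures. {\sl Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 42}, 223--243.

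S. L. Lu and H.-T. Yau (1993). Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. {\sl Comm. Math. Phys.} {\bf 156}, 399--433.

T. Mountford and M. E. Vares (2015). Random walks generated by equilibrium contact processes. {\sl Electron. J. Probab.} {\bf 20}, no.\ 3.

F. V\"ollering (2013). The super-critical contact process has a spectral gap. Preprint, arXiv:1310.6168.

}

\end{document}
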